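\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}
\newcommand{\wt}{\widetilde}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\subsect}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}
{\large\bf Finite order BFT conversion of the non-Abelian Proca model}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf ABSTRACT}
\end{center}

The known Batalin-Fradkin-Tyutin (BFT) conversions of the non-Abelian Proca
model are infinite series in the auxiliary fields. We show that the series can
be avoided. For every compact gauge group we construct a local, strongly
involutive conversion, with the standard auxiliary fields and boundary
conditions, in which the constraints, the physical variables and the
Hamiltonian are all polynomials. The physical vector potential and electric
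field have order at most four in the auxiliary fields, and the constraints at
most six, whatever the group. For $SU(2)$ these bounds are three and four. We
prove that no local, rotationally covariant conversion has physical fields of
order two or constraints of order one, so that three is optimal for $SU(2)$.
We also identify the origin of the earlier series: the physical fields cannot
terminate if the conversion is manifestly covariant under even one non-central
one-parameter group of global colour rotations. Finally we give a canonical
transformation to the exponential conversion, and a polynomial St\"uckelberg
Lagrangian whose Dirac analysis yields terminating BFT constraints exactly.

\sect{I. Introduction}

In Dirac's treatment of second class constraints \cite{Dirac} the Poisson
bracket is replaced by a bracket which usually depends on the fields and is
hard to represent by operators. The method of Batalin, Fradkin and Tyutin (BFT)
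\cite{BF,BT} keeps the canonical bracket. One adds an auxiliary field $\Phi$
for each constraint, and corrects the constraints and the observables by powers
of $\Phi$ until they are in strong involution. The result is a gauge theory, to
which the methods for first class systems \cite{BFV} apply. In general the
corrections form an infinite series.

The constraints are known to terminate when they are linear \cite{AD}, when
their bracket matrix is constant \cite{MS}, and in particular cases such as the
nonlinear sigma model \cite{BGB}. The non-Abelian Proca model is the standard
example of the opposite behaviour. After the work of Ref.~\cite{BBG}, its
conversion was obtained to all orders by Banerjee and Barcelos-Neto \cite{BB}
and by Park and Park \cite{PP}. They summed the series into exponentials and
related the result to the Kunimasa-Goto form of the St\"uckelberg Lagrangian
\cite{KG}. Both papers regard the infinitely many terms as necessary, and
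Ref.~\cite{PP} attributes them to the Abelian conversion of this model as such.
Later work has dealt with other models \cite{KR}, with the conversion of general
systems by formal series \cite{BGL}, and with a Lagrangian counterpart of the
method \cite{Lya}. To our knowledge it contains neither a terminating conversion
of the non-Abelian Proca model nor a proof that none exists.

In this paper we decide the question. Call the degree of a quantity in the
auxiliary fields its {\it order}, and denote by $\wt z$ the converted vector
potential and electric field. With the definition of a conversion given in
Sec.~II, the results for a compact non-Abelian gauge group $G$ are as follows.
\begin{itemize}
\item[(i)] There is an explicit conversion, polynomial in all the fields, in
which $\wt z$, the constraints and the Hamiltonian have orders at most $4$, $6$
and $16$. For $SU(2)$ there is one with orders at most $3$, $4$ and $12$.
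\item[(ii)] In every conversion $\wt z$ has order at least $3$, and the
constraints have order at least $2$.
\item[(iii)] If a conversion is manifestly covariant under a non-central
one-parameter subgroup of the global group $G$, then $\wt z$ does not
terminate. If it is manifestly covariant under all of $G$ and has the form used
in Refs.~\cite{BB,PP}, the constraints do not terminate either.
\end{itemize}
The construction replaces a finite gauge transformation by a product of
canonical shears with the same first order term. Completing a given jet to a
polynomial canonical map by shears along Lagrangian subspaces is a known device
in accelerator physics and complex analysis \cite{DA,LPPW}, and we take it from
there. What makes it useful here is that the BFT boundary conditions fix only
the first order term, so that the product gives an exact conversion, and that
four shears suffice for every group.

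In Sec.~II we construct the first class constraints. In Sec.~III we obtain the
physical variables, the Hamiltonian and the Dirac brackets, which completes (i),
and relate them to the exponential conversion. In Sec.~IV we prove (ii) and
(iii). In Sec.~V we derive the corresponding Lagrangian. Sec.~VI contains the
conclusion and some comments.

\sect{II. First class constraints with finitely many terms}

Let $\mathfrak g$ be the Lie algebra of $G$, of dimension $n$, with totally
antisymmetric structure constants in an orthonormal basis. We write
$u\cdot v=u^av^a$ and $(u\times v)^a=f^{abc}u^bv^c$, and define the
antisymmetric matrix $T(\xi)$ by $T(\xi)v=g\,\xi\times v$. The model is
\begin{equation}\label{L}
{\cal L}(A)=-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}+\tfrac12m^2A_\mu\cdot A^\mu ,
\qquad
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+gA_\mu\times A_\nu ,
\end{equation}
with metric $(+,-,-,-)$ and $g,m\ne0$. Repeated lower spatial indices are
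summed with the Euclidean metric. The momenta conjugate to $A_0$ and $A_i$ are
$\pi_0$ and $E_i=F_{0i}$. We put $z=(A_i,E_i)$ and $\F=(A_0,\pi_0,z)$. The
constraints and the canonical Hamiltonian are
\begin{gather}
\Theta_1=\pi_0,\qquad \Theta_2=m^2A_0+\Omega,\qquad
\Omega(z)=\partial_iE_i+gA_i\times E_i ,\\
H_c=\int d^3x\left[\tfrac12E_i^2+\tfrac14F_{ij}^2
+\tfrac12m^2(A_0^2+A_i^2)-A_0\cdot\Theta_2\right]. \label{H}
\end{gather}
The constraints are second class, with
\begin{equation}\label{Delta}
\{\Theta^a_\alpha(x),\Theta^b_\beta(y)\}
=\Delta^{ab}_{\alpha\beta}\,\delta^3({\bf x}-{\bf y}),\qquad
\Delta^{ab}=\begin{pmatrix}0&-m^2\delta^{ab}\\
m^2\delta^{ab}&gf^{abc}\Omega^c\end{pmatrix}.
\end{equation}
For a density $K^a$ we write $K[\xi]=\int d^3x\,\xi\cdot K$, and we drop surface
terms. In particular
\begin{equation}\label{Omega}
\Omega[\xi]=\int d^3x\;E_i\cdot\big(T(\xi)A_i-\partial_i\xi\big).
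\end{equation}

Following Ref.~\cite{BT}, introduce $2n$ real scalar fields which commute with
$\F$ and obey
$\{\Phi^\gamma(x),\Phi^\delta(y)\}=\omega^{\gamma\delta}\delta^3({\bf x}-{\bf y})$,
with $\omega$ constant and invertible. By a {\it conversion} we mean real power
series $\wt\Theta$, $\wt\F$ in $\Phi$ and its spatial derivatives such that
\begin{equation}\label{conv}
\{\wt\Theta,\wt\Theta\}=0,\qquad \{\wt\Theta,\wt\F\}=0,\qquad
\wt\Theta|_{\Phi=0}=\Theta,\qquad \wt\F|_{\Phi=0}=\F .
\end{equation}
These equations are to hold identically, without use of the constraints. We
always require locality and rotational covariance. That is, the term of each
order is a smooth function of the fields and finitely many of their spatial
derivatives, with no explicit dependence on $x$, and $\wt\Theta,\wt\F$ transform
under spatial rotations like $\Theta,\F$. Eq.~\eqref{conv} leaves some freedom
in $\wt\Theta$ at every order. The usual iteration uses this freedom at first
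order and then picks a particular solution. We shall use it at all orders.

We take for $\Phi$ a canonical pair,
$\{\theta^a(x),p^b(y)\}=\delta^{ab}\delta^3({\bf x}-{\bf y})$. In the notation
of Ref.~\cite{PP}, $\theta=\Phi^2/m$ and $p=-m\Phi^1$. Suppose that
\begin{equation}\label{split}
\Omega^a=K_1^a+\dots+K_r^a ,
\end{equation}
where, for each $k$, the $K_k^a$ are rotational scalars of degree at most two in
one family of {\it mutually commuting} linear combinations of $A_i,E_i$ and
their derivatives. We call this a splitting of length $r$. Let
$\delta_k=\{\,\cdot\,,K_k[\theta]\}$. This derivation annihilates $A_0$,
$\pi_0$, $\theta$ and the $k$-th family. Both $\delta_kz$ and $\delta_kp=-K_k$
depend only on $\theta$ and that family, so $\delta_k^2z=\delta_k^2p=0$. The
canonical transformation $e^{\delta_k}$ is therefore the shear
\begin{equation}\label{shear}
e^{\delta_k}z=z+\{z,K_k[\theta]\},\qquad e^{\delta_k}p=p-K_k .
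\end{equation}
Consequently
\begin{equation}
U=e^{\delta_1}e^{\delta_2}\cdots e^{\delta_r}
\end{equation}
is a local polynomial canonical transformation with a polynomial inverse. It
fixes $A_0,\pi_0,\theta$, and repeated use of Eq.~\eqref{shear} gives
\begin{equation}\label{Gamma}
Up=p-\Gamma,\qquad
\Gamma(z,\theta)=\sum_{k=1}^r e^{\delta_1}\cdots e^{\delta_{k-1}}K_k .
\end{equation}
We define
\begin{equation}\label{Theta}
\wt\Theta_1=\pi_0-m^2\theta,\qquad
\wt\Theta_2=m^2A_0-p+\Gamma(z,\theta).
\end{equation}
These are the images under $U$ of $\pi_0-m^2\theta$ and $m^2A_0-p$. The latter
all commute, since the mixed bracket is proportional to $-m^2+m^2$. Hence the
constraints \eqref{Theta} are in strong involution. At $\theta=0$ the shears do
not move $z$, so $\Gamma=\sum_kK_k=\Omega$ there, and the boundary condition
holds. Moreover each shear is affine in $z$ and of order one in $\theta$. It
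maps a polynomial of degree two in $z$ to another, and raises its order by at
most two. Thus {\it the constraints have order at most $2r-2$} for $r\geq2$.

It remains to find a splitting. Let $\Lambda={\rm diag}(1,2,\dots,n)$, and define
symmetric matrices, linear in $\xi$, by
\begin{equation}
Q_{bc}(\xi)=\frac{2T_{bc}(\xi)}{c-b}\quad(b\ne c),\qquad Q_{bb}=0,\qquad
R=\tfrac12(Q\Lambda+\Lambda Q).
\end{equation}
Then $Q\Lambda-R=\frac12[Q,\Lambda]=T$. Put
\begin{equation}\label{four}
\begin{aligned}
K_1[\xi]&=\int d^3x\Big[\frac1{2m}E_i\cdot(R-Q)E_i-E_i\cdot\partial_i\xi\Big],\\
K_2[\xi]&=\frac m2\int d^3x\;A_i\cdot(R-\Lambda Q\Lambda)A_i ,\\
K_3[\xi]&=-\frac1{2m}\int d^3x\;(E_i+mA_i)\cdot R\,(E_i+mA_i),\\
K_4[\xi]&=\frac1{2m}\int d^3x\;(E_i+m\Lambda A_i)\cdot Q\,(E_i+m\Lambda A_i).
\end{aligned}
\end{equation}
In the sum, the terms quadratic in $E$ cancel, as do those quadratic in $A$. The
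mixed terms give $E_i\cdot(Q\Lambda-R)A_i$, so the sum is Eq.~\eqref{Omega}. The
four families are $E_i$, $A_i$, $E_i+mA_i$ and $E_i+m\Lambda A_i$. Each consists
of commuting quantities, the last because $\Lambda$ is symmetric. Hence $r=4$ is
possible for every group, and the constraints stop at sixth order.

A second kind of splitting does not mix coordinates with momenta. Let
$\mathfrak g=\mathfrak h_1\oplus\dots\oplus\mathfrak h_r$ be an orthogonal
decomposition of the vector space $\mathfrak g$ into Abelian subalgebras, with
projectors $\Pi_k$. Since $u\cdot T(\xi)v=g\,\xi\cdot(v\times u)$, we have
$\Pi_kT\Pi_k=0$. Therefore
\begin{equation}\label{tri}
K_k[\xi]=\int d^3x\;\Pi_kE_i\cdot\big(T(\xi)A_i-\partial_i\xi\big)
\end{equation}
depends only on the commuting fields $\Pi_kE_i$ and $(1-\Pi_k)A_i$, and these
terms add up to Eq.~\eqref{Omega}. We call this splitting {\it triangular}. The
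coordinate axes always give one, with $r=n$. For $SU(2)$ this is $r=3$, and the
constraints stop at fourth order. For $SU(3)$ one may take $r=4$, using the
standard decomposition into four orthogonal Cartan subalgebras \cite{KT}. These
are spanned by $u-u^\dagger$ and $i(u+u^\dagger)$ for $u=Z,S,SZ,SZ^2$, where $Z$
and $S$ are the $3\times3$ clock and shift matrices.

\sect{III. Polynomial physical variables, Hamiltonian,\\ and Dirac brackets}

For any splitting, the physical variables are
\begin{equation}\label{phys}
\wt z=Uz,\qquad \wt\pi_0=\wt\Theta_1,\qquad
\wt A_0=\frac1{m^2}\big(\wt\Theta_2-\Omega(\wt z)\big).
\end{equation}
Indeed, $z$ commutes with $\pi_0-m^2\theta$ and $m^2A_0-p$, so $Uz$ commutes
with the constraints. The other two variables are functions of $\wt z$ and
$\wt\Theta$. All of them reduce to $\F$ at $\Phi=0$. By Eq.~\eqref{shear},
$\wt z$ has order at most $r$, and so $\wt A_0$ has order at most $2r$.

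As in Refs.~\cite{BB,PP}, the first class Hamiltonian is obtained by
substitution,
\begin{equation}\label{Ht}
\wt H_c=H_c[\wt\F].
\end{equation}
Each term of Eq.~\eqref{H} has weight at most four when $z$ is given weight one
and $A_0$ weight two. Hence $\wt H_c$ is a polynomial of order at most $4r$.
Taking $r=4$ in general and $r=3$ for $SU(2)$, we have proved (i).

The Dirac brackets follow without further computation. Use $(z,\Theta)$ as
coordinates on the original phase space. The $22$ block of $\Delta^{-1}$
vanishes and $\{z,\Theta_1\}=0$, so
\begin{equation}\label{DB}
\{z,z\}_D=\{z,z\},\qquad \{\Theta,\,\cdot\,\}_D=0 .
\end{equation}
The quantities $(\wt z,\wt\Theta)$ have the same Poisson brackets among
themselves, because $U$ is canonical. By the chain rule,
$\{\wt\F,\wt\F\}$ is $\{\F,\F\}_D$ evaluated at $\wt\F$.

For a triangular splitting the product $U$ can be written compactly. Let
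\begin{equation}
L(\xi)=\sum_{k>l}\Pi_kT(\xi)\Pi_l ,\qquad T(\xi)=L(\xi)-L(\xi)^T ,
\end{equation}
and write $L=L(\theta)$. Since $L^r=0$, the inverse
$(1-L)^{-1}=1+L+\dots+L^{r-1}$ is a polynomial. From Eq.~\eqref{tri},
\begin{equation}
\delta_kA_i=\Pi_k\big(T(\theta)A_i-\partial_i\theta\big),\qquad
\delta_kE_i=T(\theta)\Pi_kE_i .
\end{equation}
The $k$-th shear changes only the $k$-th block of $A_i$, the earlier blocks
having been changed already. Thus
$\wt A_i=A_i+L\wt A_i-L^TA_i-\partial_i\theta$. In the same way
$\E_i=\sum_ke^{\delta_1}\cdots e^{\delta_{k-1}}\Pi_kE_i$ obeys
$\E_i=E_i+L\E_i$, and $\wt E_i=E_i+T(\theta)\E_i$. Solving these relations and
using Eq.~\eqref{Gamma}, we find
\begin{align}
\wt A_i&=(1-L)^{-1}\big[(1-L^T)A_i-\partial_i\theta\big],\label{At}\\
\wt E_i&=(1-L^T)\,\E_i,\qquad \E_i=(1-L)^{-1}E_i,\label{Et}\\
\Gamma[\xi]&=\int d^3x\;\E_i\cdot
\big[L(\xi)\wt A_i-L(\xi)^TA_i-\partial_i\xi\big].\label{Gt}
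\end{align}
For $SU(2)$, with upper indices denoting colour, these formulas read
\begin{equation}
\begin{aligned}
\wt A^1_i&=A^1_i-\partial_i\theta^1+g(\theta^2A^3_i-\theta^3A^2_i),
&\E^1_i&=E^1_i,\\
\wt A^2_i&=A^2_i-\partial_i\theta^2+g(\theta^3\wt A^1_i-\theta^1A^3_i),
&\E^2_i&=E^2_i+g\theta^3\E^1_i,\\
\wt A^3_i&=A^3_i-\partial_i\theta^3+g(\theta^1\wt A^2_i-\theta^2\wt A^1_i),\quad
&\E^3_i&=E^3_i+g(\theta^1\E^2_i-\theta^2\E^1_i),
\end{aligned}
\end{equation}
with $\wt E_i=E_i+g\,\theta\times\E_i$. The complete first class Gauss
constraints are
\begin{equation}
\begin{aligned}
\wt\Theta^1_2&=m^2A_0^1-p^1+\partial_i\E^1_i+g(\wt A^2_i\E^3_i-A^3_i\E^2_i),\\
\wt\Theta^2_2&=m^2A_0^2-p^2+\partial_i\E^2_i+g(A^3_i\E^1_i-\wt A^1_i\E^3_i),\\
\wt\Theta^3_2&=m^2A_0^3-p^3+\partial_i\E^3_i+g(\wt A^1_i\E^2_i-A^2_i\E^1_i).
\end{aligned}
\end{equation}

Let us compare with the known solution. Replace $U$ by
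$U_\infty=\exp(\delta_1+\dots+\delta_r)$, which acts on $z$ as the finite gauge
transformation generated by $\Omega[\theta]$. Since
$\{\Omega,\Omega[\theta]\}=T(\theta)\Omega$, Eqs.~\eqref{Theta} and \eqref{phys}
then hold with
\begin{equation}
\Gamma=\sum_{k=0}^\infty\frac{T(\theta)^k}{(k+1)!}\,\Omega,\qquad
\wt E_i=e^{T(\theta)}E_i .
\end{equation}
This is the conversion of Refs.~\cite{BB,PP}. The local canonical transformation
$UU_\infty^{-1}$ takes its constraints, physical variables and Hamiltonian to
ours. On the surface $\theta=0$ both $U$ and $U_\infty$ act only by
$p\to p-\Omega$, so $UU_\infty^{-1}$ fixes the original phase space point by
point. The two conversions are therefore exactly equivalent.

\sect{IV. Lower bounds and the role of colour symmetry}

In this section $\wt\Theta,\wt\F$ is an arbitrary conversion, and
$\mathfrak g$ is not Abelian. The form \eqref{Theta} is not assumed unless we say
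so.

\subsect{A. Reduction to constant fields}

Let $u$ and $v$ be local functions. On spatially constant fields the variational
derivative of $\int v$ is the ordinary derivative of $v$, because total
derivatives vanish. So $\{u(x),\int v\}$ reduces there to the finite dimensional
Poisson bracket. A conversion thus restricts to a solution of Eq.~\eqref{conv}
for the mechanical system with $\Omega=gA_i\times E_i$. Restriction cannot raise
the order, so it suffices to study that system.

We recall two standard facts \cite{BT}, with their proofs. Write
$\wt\Theta=\Theta+X(\F)\Phi+O(\Phi^2)$, and $\wt u=u+u'\cdot\Phi+O(\Phi^2)$ for
a component $u$ of $\F$. At order zero, Eq.~\eqref{conv} gives
\begin{equation}\label{zero}
\Delta+X\omega X^T=0,\qquad \{\Theta,u\}+X\omega u'=0 .
\end{equation}
In particular $X$ is invertible. The first fact is {\it uniqueness}: a series
which commutes with $\wt\Theta$ and vanishes at $\Phi=0$ is zero. Indeed, if its
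lowest term $w$ has order $k\geq1$, the part of the bracket of order $k-1$ is
$X\omega\,\partial w/\partial\Phi$, which forces $w=0$. The second fact follows
from Eq.~\eqref{zero}:
\begin{equation}
\{\wt u,\wt v\}|_{\Phi=0}=\{u,v\}+u'^T\omega v'
=\{u,v\}-\{u,\Theta\}\Delta^{-1}\{\Theta,v\}=\{u,v\}_D .
\end{equation}
Now $\{\wt z,\wt z\}-\{z,z\}$ commutes with $\wt\Theta$ by the Jacobi identity,
and vanishes at $\Phi=0$ by Eq.~\eqref{DB}. Hence $\wt z$ has the canonical
brackets in every conversion.

Regard $z_i=(A_i,E_i)$ as a vector in $\mathfrak g\oplus\mathfrak g$, with
$\{z_i,z_j^T\}=\delta_{ij}J$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $T(\xi)$ act
on both summands. The remaining fields are scalars, so rotational covariance
implies
\begin{equation}
\wt z_i=P(A_0,\pi_0,\Phi)\,z_i+O(z^2)
\end{equation}
for a real $2n\times2n$ matrix $P$, equal to $1$ at $\Phi=0$. At $z=0$ the
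derivatives of $\wt z$ with respect to the scalars vanish. The canonical brackets
of $\wt z$ then give $PJP^T=J$.

Let $X_2$ consist of the rows of $X(0)$ which belong to $\Theta_2$. For
$\xi\in\mathfrak g$ define
\begin{equation}\label{iota}
\iota\xi=\omega^TX_2^T\xi,\qquad M(\xi)=P(0,0,\iota\xi).
\end{equation}
We have $\{\xi\cdot\Theta_2,z_i\}=-T(\xi)z_i$. The part linear in $z$ of the
second equation in \eqref{zero} therefore says that the derivative of $P$ at the
origin along $\iota\xi$ is $T(\xi)$. Thus every conversion yields a real matrix
series with
\begin{equation}\label{M}
M(\xi)JM(\xi)^T=J,\qquad M(\xi)=1+T(\xi)+O(\xi^2),
\end{equation}
whose degree is at most the order of $\wt z$.

\subsect{B. Lower bounds on the order}

Suppose that $\wt z$ has order at most two. Define the adjoint
$C^*=JC^TJ^{-1}$, so that $MM^*=1$ and $T^*=-T$. We can write $M=1+T+\Sigma+Y$,
where $\Sigma^*=\Sigma$ and $Y^*=-Y$ are quadratic in $\xi$. The terms of degrees
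two, three and four in $(1+T+\Sigma+Y)(1-T+\Sigma-Y)=1$ give successively
\begin{equation}\label{Y}
\Sigma=\tfrac12T^2,\qquad TY+YT=0,\qquad Y^2=\tfrac14T^4 .
\end{equation}
Choose a subalgebra $\mathfrak{su}(2)\subset\mathfrak g$, and let $\xi$ run over
its unit sphere $S^2$. The matrices $T(\xi)$ are conjugate to each other under
$SU(2)$, and have an eigenvalue $i\lambda\neq0$. The eigenspaces $W_\lambda(\xi)$
in the complexification of $\mathfrak g\oplus\mathfrak g$ form a homogeneous
vector bundle over $S^2=SU(2)/U(1)$. The stabilizer $U(1)$ acts on the fibre by a
single nontrivial character. So $W_\lambda$ is a sum of copies of one nonzero
power of the Hopf line bundle, and its first Chern number is not zero. The bundle
$W_{-\lambda}$ is its complex conjugate and has the opposite Chern number.

On the other hand, by Eq.~\eqref{Y} the matrix $Y(\xi)$ maps $W_\lambda(\xi)$
complex linearly into $W_{-\lambda}(\xi)$. It is invertible there, since
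$Y^2=\lambda^4/4$, and it is continuous in $\xi$. The two bundles would then be
isomorphic, which is a contradiction. Hence {\it $\wt z$ has order at least
three}.

Next suppose that the constraints have order one,
$\wt\Theta=\Theta+X(\F)\Phi$. Let $a,b,c,d$ run over an orthonormal basis of a
simple ideal of $\mathfrak g$, so that $f^{abc}f^{abd}=\kappa\,\delta^{cd}$ with
$\kappa>0$. Let $X_{a\gamma}$ be the row of $X$ belonging to $\Theta^a_2$, and put
$\nabla_a=\{\Theta_2^a,\,\cdot\,\}$. The terms linear in $\Phi$ in
$\{\wt\Theta^b_2,\wt\Theta^c_2\}=0$ give
$\nabla_bX_{c\gamma}=\nabla_cX_{b\gamma}$. Using the Jacobi identity and
Eq.~\eqref{Delta}, we obtain
\begin{equation}\label{div}
0=f^{abc}\nabla_a\nabla_bX_{c\gamma}
=\tfrac12f^{abc}[\nabla_a,\nabla_b]X_{c\gamma}
=\tfrac12g\kappa\,\{\Omega^c,X_{c\gamma}\}.
\end{equation}
Set $A_0=\pi_0=0$ and expand
$X_{a\gamma}=x_{a\gamma}+y_{a\gamma}(z)+O(z^3)$, where $x$ is constant and $y$ is
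quadratic. There is no linear term, by rotational invariance. Put
$q_{ab}=x_{a\gamma}\omega^{\gamma\delta}y_{b\delta}$. The quadratic parts of
Eq.~\eqref{div} and of the first equation in \eqref{zero} imply
\begin{equation}
\{\Omega^b,q_{ab}\}=0,\qquad q_{ab}-q_{ba}=-\{\Omega^a,\Omega^b\}.
\end{equation}
As $G$ is compact, the quadratic polynomials in $z$ carry a positive
$G$-invariant inner product. The generators $\{\Omega^b,\,\cdot\,\}$ are
antisymmetric for it. Therefore
\begin{equation}
0=\big\langle\Omega^a,\{\Omega^b,q_{ab}\}\big\rangle
=\big\langle\{\Omega^a,\Omega^b\},q_{ab}\big\rangle
=-\tfrac12\sum_{a,b}\big\|\{\Omega^a,\Omega^b\}\big\|^2 .
\end{equation}
This is false, since $\{\Omega^a,\Omega^b\}=gf^{abc}\Omega^c$. Hence {\it the
constraints have order at least two}, and (ii) is proved.

\subsect{C. Manifestly covariant conversions}

We call a conversion {\it manifestly covariant} under a global colour rotation
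$O$ if there is a constant matrix $\rho$, with $\rho\,\omega\rho^T=\omega$, such
that
\begin{equation}
\wt\Theta(O\F,\rho\Phi)=O\,\wt\Theta(\F,\Phi).
\end{equation}
By uniqueness $\wt\F$ then obeys the same relation. The conversion of
Refs.~\cite{BB,PP} has this property for all of $G$. The terms linear in $\Phi$
give $X_2\rho=OX_2$, and so $\rho\,\iota=\iota\,O$ by Eq.~\eqref{iota}. It follows
that
\begin{equation}\label{cov}
M(O\xi)=O\,M(\xi)\,O^{-1}.
\end{equation}

Assume this for all $O=e^{tT(h)}$, where $h$ is not central, and suppose that
$\wt z$ terminates. For real $\tau$ the matrix $M(\tau h)$ commutes with $T(h)$.
It therefore preserves an eigenspace $W$ of $T(h)$ with eigenvalue
$i\lambda\ne0$. Being real and symplectic, it also preserves the Hermitian form
$i\bar u^TJv$. This form is nondegenerate on $W$, because $W$ is the sum of two
copies of one subspace of $\mathfrak g_{\mathbb C}$. Hence
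$d(\tau)=\det M(\tau h)|_W$ satisfies
\begin{equation}\label{det}
|d(\tau)|=1\quad(\tau\in{\mathbb R}),\qquad d'(0)=i\lambda\dim W\ne0 ,
\end{equation}
where the second relation comes from Eq.~\eqref{M}. But $d$ is a polynomial, and
a polynomial bounded on the real line is constant. So {\it $\wt z$ cannot
terminate}.

Now suppose that the constraints have the form \eqref{Theta} for some
$\Gamma(z,\theta)$ polynomial in $\theta$, and are manifestly covariant under all
of $G$. Constant shifts of $A_0$ and $\pi_0$ change these constraints only by
constants. Hence $\partial\wt z/\partial A_0$ and $\partial\wt z/\partial\pi_0$
commute with them, and vanish by uniqueness. Then $\{\wt\Theta_1,\wt z\}=0$ gives
$\partial\wt z/\partial p=0$, and $\{\wt\Theta_2,\wt z\}=0$ becomes
$\partial\wt z/\partial\theta^a=\{\wt z,\Gamma^a\}$. The $\theta$ component of
$\iota\xi$ is $\xi$. The part linear in $z$ is therefore
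\begin{equation}\label{ode}
\frac{\partial M}{\partial\theta^a}=M\,C_a(\theta),\qquad
\{z_i,\Gamma^a\}=C_a(\theta)z_i+O(z^2),
\end{equation}
with polynomial matrices $C_a$. On each line through the origin this is a linear
differential equation with polynomial coefficients, so the series $M$ converges
there. The infinitesimal form of Eq.~\eqref{cov}, combined with Eq.~\eqref{ode},
shows that
\begin{equation}\label{poly}
M^{-1}T(\eta)M=T(\eta)+\big(T(\eta)\theta\big)^aC_a(\theta)
\end{equation}
is a polynomial for every $\eta\in\mathfrak g_{\mathbb C}$.

Take $\theta=\tau h$ with $h$ in a Cartan subalgebra $\mathfrak t$, and a root
$\beta$ with $\beta(h)\neq0$. By Eq.~\eqref{cov}, $M(\tau h)$ commutes with the
maximal torus. It thus has a block $M_0$ on $\mathfrak t\oplus\mathfrak t$, which
preserves the restriction $J_0$ of $J$, and a $2\times2$ block $M_\beta$ on the
sum of the two root spaces of $\beta$. As before, $d=\det M_\beta$ obeys
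Eq.~\eqref{det}, now with $i\lambda=g\beta(h)$. Let $\eta$ be the root vector of
$\beta$, and let $N$ be the block of $T(\eta)$ from the first space to the second,
$N(u,v)=-g(\beta(u)\eta,\beta(v)\eta)$. By Eq.~\eqref{poly},
$B=M_\beta^{-1}NM_0$ is a polynomial in $\tau$. The $2\times2$ matrix $NJ_0N^T$ is
antisymmetric, and it is nonzero because its off-diagonal entry is proportional to
the squared length of $\beta$. Therefore
\begin{equation}
BJ_0B^T=M_\beta^{-1}\,NJ_0N^T\,(M_\beta^{-1})^T=\frac{NJ_0N^T}{d(\tau)} .
\end{equation}
So $1/d$ is a polynomial, which again contradicts Eq.~\eqref{det}. Hence {\it the
constraints cannot terminate}, and (iii) is proved.

The colour symmetry itself survives in the polynomial conversions. By
Eqs.~\eqref{Theta} and \eqref{phys}, $\wt\Theta$ and $\wt\F$ are the images under
$U$ of covariant expressions. If ${\cal Q}^a$ generates the adjoint rotation of
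all the fields, including $\theta$ and $p$, then the polynomial charge
$U{\cal Q}^a$ rotates $\wt\Theta$ and $\wt\F$ and commutes with $\wt H_c$. It acts
nonlinearly on $(\F,\Phi)$.

\sect{V. Polynomial first class Lagrangian}

We now show that each triangular conversion is the Hamiltonian form of a
polynomial Lagrangian. Let $\hat A_0=A_0-\dot\theta$, let $\hat A_i$ be the right
side of Eq.~\eqref{At}, and put
\begin{equation}\label{Lt}
\wt{\cal L}={\cal L}(\hat A)+m^2\,\partial_0(\theta\cdot A_0).
\end{equation}
The total derivative serves, as in Ref.~\cite{BB}, to bring the primary constraint
to the BFT form. Differentiating Eq.~\eqref{At} gives
\begin{equation}\label{Adot}
\partial_0\hat A_i=(1-L)^{-1}\big[(1-L^T)\dot A_i+L(\dot\theta)\hat A_i
-L(\dot\theta)^TA_i-\partial_i\dot\theta\big].
\end{equation}
The momentum of $A_i$ is therefore $E_i=(1-L)(1-L^T)^{-1}\hat F_{0i}$. By
Eq.~\eqref{Et} this says $\hat F_{0i}=\wt E_i$. Eqs.~\eqref{Gt} and \eqref{Adot}
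then yield
\begin{equation}\label{pot}
\int d^3x\;\wt E_i\cdot\partial_0\hat A_i
=\int d^3x\,\big(E_i\cdot\dot A_i+\Gamma\cdot\dot\theta\big).
\end{equation}
The momenta of $A_0$ and $\theta$ are
\begin{equation}
\pi_0=m^2\theta,\qquad p=\Gamma-\Omega(\wt z)-m^2\hat A_0+m^2A_0 .
\end{equation}
The first relation is the primary constraint $\wt\Theta_1\approx0$. By
Eq.~\eqref{phys} the second says $\hat A_0=\wt A_0$, or
$\dot\theta=A_0-\wt A_0$. All velocities except $\dot A_0$ are thus determined,
and there is no other primary constraint. With Eq.~\eqref{pot}, the Legendre
transform is
\begin{equation}
\begin{aligned}
H'&=\int d^3x\,\big[\wt E_i\cdot\partial_0\hat A_i-{\cal L}(\hat A)
-\dot\theta\cdot\wt\Theta_2\big]\\
&=\wt H_c+\int d^3x\,(\wt A_0-A_0)\cdot\wt\Theta_2 .
\end{aligned}
\end{equation}
The extra term has the same form as the one added to the Hamiltonian in
Ref.~\cite{PP}. The explicit $A_0$ is the only factor in $H'$ which fails to
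commute with the constraints, and it does commute with $\wt\Theta_2$. Hence
\begin{equation}
\{\wt\Theta_1,H'\}=\wt\Theta_2,\qquad \{\wt\Theta_2,H'\}=0 .
\end{equation}
The Dirac algorithm for Eq.~\eqref{Lt} thus gives precisely the constraints
\eqref{Theta}.

Lorentz invariance becomes manifest in the variables $a_i=A_i$ and
$a_0=(1-L^T)^{-1}[(1-L)A_0+L\dot\theta]$. This change of variables is polynomial,
with a polynomial inverse, and gives
\begin{equation}\label{covA}
\hat A_\mu=(1-L)^{-1}\big[(1-L^T)a_\mu-\partial_\mu\theta\big].
\end{equation}
The field $\hat A_\mu$, and with it the action, is invariant under
\begin{equation}
\delta\theta=\epsilon,\qquad
\delta a_\mu=(1-L^T)^{-1}\big[\partial_\mu\epsilon-L(\epsilon)\hat A_\mu
+L(\epsilon)^Ta_\mu\big].
\end{equation}
These gauge transformations are polynomial. They commute, since they shift
$\theta$ at fixed $\hat A_\mu$.

\sect{VI. Conclusion}

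We have shown that the non-Abelian Proca model has a terminating BFT conversion
for every compact gauge group, with orders bounded independently of the group. It
is canonically equivalent to the exponential conversion of Refs.~\cite{BB,PP}.
The infinite series found there are forced by manifest colour covariance, and they
can be removed once that requirement is dropped.

For $SU(2)$ the least possible order of $\wt z$ is exactly three. For a general
non-Abelian group it is three or four, and we have not decided which. The least
order of the constraints lies between two and four for $SU(2)$, and between two
and six in general.

The construction does not use the algebra of the $\Omega^a$. It applies to any
mechanical system with constraints $\pi_0$ and $m^2A_0+\Omega(z)$, where the
$\Omega^a$ are arbitrary polynomials. Indeed, every polynomial is a linear
combination of powers of linear forms, so each $K_k$ in Eq.~\eqref{split} may be
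taken to be a polynomial in a single linear form. Eqs.~\eqref{shear}--\eqref{Theta}
and \eqref{phys} then hold unchanged, and only the bounds on the order are
different.

We close with a comment on the work of Dragon, Hurth and van Nieuwenhuizen
\cite{DHN}. They obtained a polynomial St\"uckelberg Lagrangian with Abelian gauge
symmetry, which in our notation is ${\cal L}(A_\mu-\partial_\mu\theta)$. The
existence of such a Lagrangian is therefore not new. Theirs is colour covariant,
but there is no conflict with (iii). Setting $L=0$ in Sec.~V shows that its
secondary constraint is $m^2A_0-p+\partial_iE_i$. This lacks the term
$gA_i\times E_i$, so it does not reduce to the Gauss constraint at $\Phi=0$ and is
not a conversion. The nilpotent matrices in Eq.~\eqref{covA} restore that term
while keeping the Lagrangian polynomial. As in Ref.~\cite{DHN}, the theory remains
equivalent to Eq.~\eqref{L}, and no improvement of its ultraviolet behaviour is
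implied.

\renewcommand{\refname}{\centerline{\large\bf REFERENCES}}
\begin{thebibliography}{99}
\bibitem{Dirac} P. A. M. Dirac, ``Lectures on Quantum Mechanics'', Yeshiva
University Press, New York, 1964.
\bibitem{BF} I. A. Batalin and E. S. Fradkin, {\it Nucl. Phys. B} {\bf 279}
(1987), 514.
\bibitem{BT} I. A. Batalin and I. V. Tyutin, {\it Int. J. Mod. Phys. A} {\bf 6}
(1991), 3255.
\bibitem{BFV} E. S. Fradkin and G. A. Vilkovisky, {\it Phys. Lett. B} {\bf 55}
(1975), 224; M. Henneaux, {\it Phys. Rep.} {\bf 126} (1985), 1.
\bibitem{AD} R. Amorim and A. Das, ``A note on Abelian conversion of
constraints'' (hep-th/9408075).
\bibitem{MS} M. Monemzadeh and A. Shirzad, ``Finite order BFFT method''
(hep-th/0301207).
\bibitem{BGB} N. Banerjee, S. Ghosh and R. Banerjee, {\it Nucl. Phys. B}
{\bf 417} (1994), 257.
\bibitem{BBG} N. Banerjee, R. Banerjee and S. Ghosh, {\it Ann. Phys.} {\bf 241}
(1995), 237 (hep-th/9403069).
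\bibitem{BB} R. Banerjee and J. Barcelos-Neto, ``Hamiltonian embedding of the
massive Yang-Mills theory and the generalized St\"uckelberg formalism''
(hep-th/9701080).
\bibitem{PP} M.-I. Park and Y.-J. Park, ``Non-Abelian Proca model based on the
improved BFT formalism'' (hep-th/9702134).
\bibitem{KG} T. Kunimasa and T. Goto, {\it Prog. Theor. Phys.} {\bf 37} (1967),
452.
\bibitem{KR} Y.-W. Kim and K. D. Rothe, ``BFT Hamiltonian embedding of
non-Abelian self-dual model'' (hep-th/9706018).
\bibitem{BGL} I. A. Batalin, M. A. Grigoriev and S. L. Lyakhovich, ``Star product
for second class constraint systems from a BRST theory'' (hep-th/0101089).
\bibitem{Lya} S. L. Lyakhovich, ``General method for including Stueckelberg
fields'' (arXiv:2102.10579).
\bibitem{DA} A. J. Dragt and D. T. Abell, ``Symplectic maps and computation of
orbits in particle accelerators'', {\it Fields Inst. Commun.} {\bf 10} (1996), 59.
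\bibitem{LPPW} E. L\o w, J. V. Pereira, H. Peters and E. F. Wold, ``Polynomial
completion of symplectic jets and surfaces containing involutive lines''
(arXiv:1308.3151), and the work of F. Forstneri\v c cited there.
\bibitem{KT} A. I. Kostrikin and P. H. Tiep, ``Orthogonal Decompositions and
Integral Lattices'', de Gruyter, Berlin, 1994.
\bibitem{DHN} N. Dragon, T. Hurth and P. van Nieuwenhuizen, ``Polynomial form of
the Stueckelberg model'' (hep-th/9703017).
\end{thebibliography}
\end{document}
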